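\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ssq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}

\title{Irregular model sets and tameness along sparse sets of times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
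We characterise the sets of times that contain an infinite free set for every
irregular model set of a given cut and project scheme. The criterion is a
local condition on differences in the internal group. For almost automorphic
actions of countable groups, it also describes exactly those sets along which
tameness implies regularity. As an application, a minimal homeomorphism with
no infinite independence set in the primes, or in the values of a non-constant
integer polynomial, is a regular almost one-to-one extension of its maximal
equicontinuous factor.

We further obtain geometric and additive obstructions to tameness for
Euclidean windows, and show that regularity is the best possible restriction
on the Hausdorff measure of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The cut and project method turns a compact window $W$ into a point set
$\oplam(W)$, and a basic problem is to read off the dynamics of this set from
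the geometry of $W$. Fuhrmann, Glasner, J\"ager and Oertel proved that the hull
admits an infinite free set whenever $\partial W$ has positive Haar measure,
and that every tame almost automorphic group action is a regular extension of
its maximal equicontinuous factor \cite[Theorems 1.1 and 1.2]{FGJO}. This
complemented the structure theory of tame minimal systems
\cite{Huang,KL,Glasner}. It has since been extended from pairs to tuples and to
larger classes of minimal systems \cite{HLSY,LXZ,Liu}. In particular, Liu, Xu
and Zhang \cite{LXZ} showed that neighbourhoods of finitely many points in
almost every fibre have an infinite independence set, for minimal actions of
countable groups that are abelian or act almost automorphically. In all these
statements, the independence set is drawn from the whole acting group.

Here we determine which times are really needed. Let $H$ be a locally compact
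second countable group, either compact or abelian, with Haar measure $\Theta$.
We call $A\ssq H$ \emph{ample} if there is a non-empty closed set
$P\ssq\ov A$ such that
\begin{equation}\label{e.ample}
 \Theta\big((\ov A\cap N)(P\cap N)^{-1}\big)>0
 \qquad\text{for every open set $N$ that meets $P$.}
\end{equation}
Every set whose closure has positive measure is ample, but so is the middle
third Cantor set in $\R$. The non-negative integers with only the digits $0$
and $1$ in base $b$ are ample in the $b$-adic integers precisely when $b\le3$.
The remaining terminology is recalled in Section~\ref{s.prelim}.

\begin{thm}\label{t.model}
Let $(G,H,\cL)$ be a cut and project scheme with $H$ non-discrete, and let
$A\ssq L=\pi_G(\cL)$. Then the following are equivalent.
\begin{itemize}
\item[(i)] The hull of every irregular model set of this scheme admits an
infinite free set contained in $A$.
\item[(ii)] The image $A^*$ under the star map is ample in $H$.
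\end{itemize}
\end{thm}

The same condition governs group actions. We say that a system $(X,T)$ is
\emph{tame along} $A\ssq T$ if no pair of disjoint closed sets has an infinite
independence set contained in $A$.

\begin{thm}\label{t.group}
Let $\tau\colon T\to H$ be a continuous homomorphism with dense image in a
compact metrisable group, and let $A\ssq T$.
\begin{itemize}
\item[(a)] Suppose $\tau(A)$ is ample and $\beta\colon X\to H/F$ is an almost
one-to-one extension, where $F$ is a closed subgroup. Then for almost every
$y\in H/F$ and all distinct $\xi_1,\ldots,\xi_r\in\beta^{-1}(y)$, $r\ge2$, any
neighbourhoods of $\xi_1,\ldots,\xi_r$ have an infinite independence set in
$A$. In particular, if $(X,T)$ is tame along $A$, then it is regular.
\item[(b)] Suppose $\tau(A)$ is not ample, $T$ is countable and discrete, and
$H$ is infinite. Then $(H,T)$ has an irregular almost one-to-one extension
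which is tame along $A$.
\end{itemize}
\end{thm}

The results of \cite{FGJO} quoted above are the cases $A=L$ and $A=T$. Their
proof picks each new time close to a set of positive measure, which is not
possible within a set like the primes, whose closure in the profinite integers
is null. We instead let the prospective limit of the times move through the set
$P$ in \eqref{e.ample} during the construction. For primes and polynomial
values, almost automorphy need not be assumed.

\begin{thm}\label{t.primes}
Let $A$ be the set of primes, or $A=p(\N)$ for a non-constant $p\in\Z[x]$. If a
minimal homeomorphism of a compact metric space is tame along $A$, then it is a
regular almost one-to-one extension of its maximal equicontinuous factor.
\end{thm}

Regular almost automorphic systems can still be non-tame \cite{FGJO,FK}, so one
may also ask how much more tameness says about $\partial W$. Our methods give
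the following.

\begin{thm}\label{t.windows}
Fix a cut and project scheme with internal group $\R^d$.
\begin{itemize}
\item[(a)] If a proper window $W$ has a tame hull, then near every point of an
open and dense subset of $\partial W$, the window is a rotated epigraph of a
Lipschitz function.
\item[(b)] Let $K=\{\sum_{n\ge0}M^ne_n\mid e_n\in E\}$, with $E\ssq\R^d$ finite
and non-empty and $M$ an invertible linear contraction. Some translate of $K$
lies in the boundary of a proper window with tame hull if and only if
$K\cap\inte(K+K-K)=\emptyset$.
\item[(c)] For every gauge function $g$ with $g(r)/r^d\to\infty$ as $r\to0$,
there is a proper window with tame hull whose boundary has positive Hausdorff
$g$-measure.
\end{itemize}
\end{thm}

For $d=1$, part (a) says that isolated points are dense in $\partial W$. It thus
extends the statement on Cantor boundaries in \cite[Theorem 3.1]{FGJO} to all
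dimensions. By (b), a translate of the Cantor set
$\{\sum\lambda^ne_n\mid e_n\in\{0,1\}\}$, $0<\lambda<1/2$, fits into the
boundary of a window with tame hull exactly when $\lambda<1/4$.

After the preliminaries in Section~\ref{s.prelim}, we produce independence sets
inside ample sets in Section~\ref{s.ample}. The windows needed for the converse
statements are constructed in Section~\ref{s.construction}.
Sections~\ref{s.primes} and \ref{s.windows} contain the proofs of
Theorems~\ref{t.primes} and \ref{t.windows} and can be read independently of
each other.

\section{Preliminaries}\label{s.prelim}

\subsection{Topological dynamics}
A system $(X,T)$ is a continuous action of a topological group on a compact
metric space. We refer to \cite{Auslander} for the following facts. Every
minimal equicontinuous system has the form $(H/F,T)$ of
Theorem~\ref{t.group}, and its invariant measure is the image of Haar measure.
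Factor maps between minimal systems send non-empty open sets to sets with
non-empty interior. A factor map is \emph{almost one-to-one} if the points that
are alone in their fibre are dense. An almost one-to-one extension of $H/F$ is
minimal and has $H/F$ as its maximal equicontinuous factor (MEF). Such an
extension is called \emph{almost automorphic}. It is \emph{regular} if almost
every fibre is a singleton, and \emph{irregular} otherwise.

A set $S\ssq T$ is an \emph{independence set} for subsets $U_1,\ldots,U_r$ of
$X$ if
\[
 \bigcap_{t\in S'}t^{-1}U_{a(t)}\ne\emptyset
 \qquad\text{for all finite $S'\ssq S$ and all }a\colon S'\to\{1,\ldots,r\}.
\]
We use the same term for a group acting on itself by left translation.
Tameness along $T$ is the usual tameness \cite[Proposition 6.4]{KL}. Given a
sequence in an independence set for two closed sets, with distinct terms, some
point visits the two sets alternately. Hence $(X,T)$ is tame along $A$ whenever
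every sequence in $A$ has a subsequence that converges pointwise on $X$.

\subsection{Windows and their codings}
From now on, $H$ is a locally compact second countable group that is compact or
abelian. It carries a two-sided invariant Haar measure $\Theta$ and a two-sided
invariant metric, whose open balls we denote by $B(h,\eps)$. We write $H$
additively when it is known to be abelian. A \emph{portion} of a set is a
non-empty relatively open subset. A \emph{proper window} is a non-empty compact
set $W\ssq H$ with $W=\ov{\inte W}$.

Let $D\ssq H$ be a countable dense subgroup. For $d\in D$, define
$\omega^d\in\{0,1\}^D$ by $\omega^d(t)=\one_W(td)$, and let $\Sigma_W$ be the
closure of $\{\omega^d\mid d\in D\}$. We call $S\ssq D$ \emph{shattered} if
every element of $\{0,1\}^S$ is the restriction of some $\omega\in\Sigma_W$.

\begin{lem}\label{l.rosenthal}
Let $A\ssq D$ and suppose that no set $gA$ with $g\in D$ contains an infinite
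shattered set. Then every sequence in $A$ has a subsequence $(t_j)$ such that
$\omega(gt_j)$ converges for all $g\in D$ and $\omega\in\Sigma_W$.
\end{lem}
\begin{proof}
By Rosenthal's dichotomy \cite{Rosenthal}, a sequence of sets has a subsequence
whose indicator functions converge pointwise, or a subsequence for which all
finite Boolean combinations of the form $\bigcap_{j\le n}E_j'$, with $E_j'$ the
$j$-th set or its complement, are non-empty. For the sets
$\{\omega\in\Sigma_W\mid\omega(gt_j)=1\}$, the second alternative and
compactness would give an infinite shattered subset of $gA$. Now diagonalise
over $g$.
\end{proof}

\subsection{Cut and project schemes}
A \emph{cut and project scheme} $(G,H,\cL)$ consists of locally compact second
countable abelian groups and a discrete co-compact subgroup $\cL\ssq G\times H$
which projects injectively to $G$ and densely to $H$. Its projection to $G$ is
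denoted by $L$, and the \emph{star map} is given by $(l,l^*)\in\cL$. We always
take $D=L^*$ in this setting. For compact $C\ssq H$, the set
$\oplam(C)=\{l\in L\mid l^*\in C\}$ is uniformly discrete. If $W$ is a proper
window, then $\oplam(W)$ is also relatively dense and is called a \emph{model
set}. It is \emph{irregular} if $\Theta(\partial W)>0$.

The \emph{hull} $\Omega$ is the closure of the translates of $\oplam(W)$ in the
local matching topology, see \cite[Section 2.3]{FGJO}. It is compact, and each
of its elements agrees on any given compact set with a translate of
$\oplam(W)$. For elements contained in a fixed set $\oplam(C)$, pointwise
convergence of the indicator functions implies convergence in $\Omega$. A set
$S\ssq G$ is \emph{free} if there is a uniformly discrete $\Lambda\supseteq S$
such that every subset of $S$ equals $\Gamma\cap S$ for some $\Gamma\in\Omega$
with $\Gamma\ssq\Lambda$. An infinite free set rules out tameness of
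$(\Omega,G)$ \cite[Section 2.3]{FGJO}.

\begin{lem}\label{l.hull}
Let $W$ be a proper window and $A\ssq L$.
\begin{itemize}
\item[(i)] If $A^*$ contains an infinite independence set for
$(H\setminus W,\inte W)$, then $A$ contains an infinite free set.
\item[(ii)] If $S\ssq L$ is infinite and free, then $S^*$ is infinite and
shattered.
\item[(iii)] If $L^*$ contains no infinite shattered set, then $(\Omega,G)$ is
tame.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $s_0,s_1,\ldots\in A$ have distinct images that form an independence
set. Put $S=\{s_j\mid j\ge1\}$ and $\Lambda=\oplam(W-W+s_0^*)$, and let
$S'\ssq S$. Since $L^*$ is dense, there are $l_n\in L$ such that
$\oplam(W)-l_n$ contains $s_0$ and agrees with $S'$ on $\{s_1,\ldots,s_n\}$.
These sets lie in $\Lambda$. A pointwise limit of a subsequence is an element
$\Gamma\ssq\Lambda$ of $\Omega$ with $\Gamma\cap S=S'$. The choice $S'=S$ also
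shows $S\ssq\Lambda$.

For the other two parts, suppose $\Gamma\in\Omega$ contains some $l_0\in L$.
Choose translates $\oplam(W)-g_i$ that contain $l_0$ and agree with $\Gamma$ on
larger and larger balls. Then $g_i\in L$ and $g_i^*\in W-l_0^*$. Any limit
point $\omega\in\Sigma_W$ of $(\omega^{g_i^*})$ therefore satisfies
\begin{equation}\label{e.coding}
 \Gamma=\{l\in L\mid\omega(l^*)=1\}\ssq\oplam(W-W+l_0^*).
\end{equation}

(ii) By \eqref{e.coding}, every non-empty subset of $S$ has the form
$\{s\in S\mid\omega(s^*)=1\}$. So the star map is injective on $S$, and $S^*$ is
shattered because $\Sigma_W$ is compact.

(iii) Write a given sequence in $G$ as $g_j=l_j+c_j$, with $l_j\in\oplam(W)$ and
$c_j$ in a compact set. Pass to a subsequence such that $(c_j)$ converges and
$(l_j^*)$ is as in Lemma~\ref{l.rosenthal}. For $\Gamma$ as in
\eqref{e.coding}, the sets $\Gamma-l_j$ lie in $\oplam(W-W-W+l_0^*)$ and
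converge pointwise. Hence $\Gamma-g_j$ converges in $\Omega$. Every element of
$\Omega$ is a translate of such a set $\Gamma$, so $(g_j)$ converges pointwise
on $\Omega$.
\end{proof}

\section{Tame along an ample set implies regular}\label{s.ample}

\subsection{Independence sets in the internal group}
As in \cite[Proposition 3.3]{FGJO}, we choose the times one after the other. The
following lemma isolates what is needed in each step.

\begin{lem}\label{l.tree}
Let $U_1,\ldots,U_r\ssq H$, $r\ge2$, be open and pairwise disjoint, let
$A\ssq H$, and let $\cP$ be a non-empty family of non-empty subsets of $H$.
Suppose that whenever a member of $\cP$ meets each of the open sets
$O_1,\ldots,O_n$, there are $t\in\ov A$ and a member of $\cP$ that meets all the
sets $O_i\cap t^{-1}U_c$. Then $A$ contains an infinite independence set for
$(U_1,\ldots,U_r)$.
\end{lem}
\begin{proof}
The condition on $t$ is open, so we may take $t\in A$. Starting from the single
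set $H$, we obtain $t_1,t_2,\ldots\in A$ such that for each $n$, one member of
$\cP$ meets all the sets $\bigcap_{j\le n}t_j^{-1}U_{a_j}$. The $t_j$ are
distinct because the $U_c$ are disjoint.
\end{proof}

The measure enters through a variant of the classical argument of Steinhaus and
Weil.

\begin{lem}\label{l.steinhaus}
Let $U\ssq H$ be open and let $V\ssq\ov U$ be compact with $\Theta(V)>0$. Then
$sV$ meets $U$ for almost every $s$ in some neighbourhood of the identity $e$.
\end{lem}
\begin{proof}
Choose a relatively compact open neighbourhood $N$ of $e$ on which
$\Theta(V\cap sV)>0$, and let $Z=\{s\in N\mid sV\cap U=\emptyset\}$. The function
$h\mapsto\Theta(Z\cap hV^{-1})$ is continuous and vanishes on $U$, hence on $V$.
By Fubini's theorem,
\[
 0=\int_V\Theta(Z\cap hV^{-1})\,d\Theta(h)=\int_Z\Theta(V\cap sV)\,d\Theta(s).
\]
Thus $\Theta(Z)=0$.
\end{proof}

\begin{prop}\label{p.ample}
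Let $U_1,\ldots,U_r\ssq H$, $r\ge2$, be open and pairwise disjoint, with
$\Theta(\bigcap_c\ov{U_c})>0$. Then every ample set $A\ssq H$ contains an
infinite independence set for $(U_1,\ldots,U_r)$.
\end{prop}
\begin{proof}
Let $P$ be as in \eqref{e.ample}. Choose a non-empty compact set
$K\ssq\bigcap_c\ov{U_c}$ all of whose portions have positive measure. We apply
Lemma~\ref{l.tree} to $\cP=\{q^{-1}K\mid q\in P\}$.

Suppose $q^{-1}K$ meets the open sets $O_1,\ldots,O_n$. Then there are compact
sets $V_i\ssq K$ of positive measure and an open neighbourhood $N$ of $q$ with
$N^{-1}V_i\ssq O_i$ for all $i$. By Lemma~\ref{l.steinhaus}, we may shrink $N$
so that almost every $s\in NN^{-1}$ satisfies $sV_i\cap U_c\ne\emptyset$ for all
$i$ and $c$. By \eqref{e.ample}, one such $s$ has the form $s=tq_1^{-1}$ with
$t\in\ov A\cap N$ and $q_1\in P\cap N$. The set $q_1^{-1}V_i$ is contained in
$q_1^{-1}K\cap O_i$ and meets $t^{-1}U_c$. Hence $q_1^{-1}K\in\cP$ meets all the
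sets $O_i\cap t^{-1}U_c$.
\end{proof}

\subsection{The case of model sets}
If $W$ is proper, the closures of $H\setminus W$ and $\inte W$ intersect in
$\partial W$. So Proposition~\ref{p.ample} and Lemma~\ref{l.hull}(i) prove the
implication (ii)$\Rightarrow$(i) of Theorem~\ref{t.model}.

\subsection{The case of group actions}
\begin{proof}[Proof of Theorem~\ref{t.group}(a)]
Let $Y=H/F$ and let $\pi\colon H\to Y$ be the quotient map. For open $O\ssq X$,
the set $O^\#=Y\setminus\beta(X\setminus O)$ is open and satisfies
$\beta^{-1}(O^\#)\ssq O$. Since $\beta$ is almost one-to-one, we also have
$\beta(O)\ssq\ov{O^\#}$.

Fix a countable base of $X$, and remove from $Y$ all null sets of the form
$\bigcap_{c=1}^r\ov{O_c^\#}$ with basic sets $O_c$. Let $y$ be a remaining point,
and let $O_1,\ldots,O_r$ be disjoint basic neighbourhoods of points in
$\beta^{-1}(y)$. Then $\bigcap_c\ov{O_c^\#}$ contains $y$, so it has positive
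measure. As $\pi$ is open, the sets $U_c=\pi^{-1}(O_c^\#)$ satisfy the
assumptions of Proposition~\ref{p.ample}. This yields $t_1,t_2,\ldots\in A$ whose
images under $\tau$ are distinct and form an independence set for
$(U_1,\ldots,U_r)$. If $\tau(t_j)h\in U_{a_j}$ for $j\le n$, then every
$\xi\in\beta^{-1}(\pi(h))$ satisfies $t_j\xi\in O_{a_j}$ for $j\le n$. Thus
$\{t_j\}$ is an independence set for $(O_1,\ldots,O_r)$.
\end{proof}

\section{Construction of windows without independence}\label{s.construction}

In this section $H$ is non-discrete, so the countable dense subgroup $D$ is a
null set. We obtain windows by attaching a sequence of very small pieces to a
prescribed compact set. Property (W2) below is modelled on the locally disjoint
complements of \cite[Section 4.2]{FGJO}.

\subsection{Windows with a prescribed part of the boundary}\label{s.general}
Let $K\ssq H\setminus D$ be non-empty and compact. Note that $K$ is nowhere
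dense. Fix a sequence $(k_m)$ in $K$ all of whose tails are dense in $K$.

\begin{lem}\label{l.balls}
There are open balls $B_m$ with pairwise disjoint compact closures such that:
\begin{itemize}
\item[(W1)] $\ov{B_m}\ssq B(k_m,1/m)\setminus K$;
\item[(W2)] for each $g\in D\setminus\{e\}$, we have $gB_m\cap B_{m'}=\emptyset$
whenever $m$ and $m'$ are both sufficiently large;
\item[(W3)] $\ov{B_m}\cap C_m=\emptyset$, where $C_m$ is any prescribed closed
set with $K\cap\inte C_m=\emptyset$. The set $C_m$ may depend on
$B_1,\ldots,B_{m-1}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $D_m\ni e$ be finite symmetric sets increasing to $D$. Suppose the balls
$B_l$, $l<m$, are chosen and satisfy $\ov{B_l}\cap D_lK=\emptyset$. Then
$B(k_m,1/m)\setminus\bigcup_{l<m}D_l\ov{B_l}$ is an open neighbourhood of $k_m$,
so it is not contained in $C_m$. Removing $C_m$ and the closed nowhere dense set
$D_mK$ leaves a non-empty open set. Choose $B_m$ with compact closure in this
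set, and so small that $gB_m\cap B_m=\emptyset$ for all
$g\in D_m\setminus\{e\}$. Then (W2) holds once $g\in D_{\min\{m,m'\}}$.
\end{proof}

The continuous real functions on $H$ whose left translates span a
finite-dimensional space form an algebra containing the constants. It separates
points, by the Peter--Weyl theorem or by Pontryagin duality. By the
Stone--Weierstrass theorem, it contains a function $\psi_m$ that takes both
signs in $B_m$ and is negative on $\partial B_m$. After adding a small constant,
$\psi_m$ has no zero in $D$. We set
\[
 I_m=\{h\in B_m\mid\psi_m(h)>0\},\qquad
 W=\ov{\bigcup_mI_m}=K\cup\bigcup_m\ov{I_m}.
\]
This is a proper window with $W\cap B_m=\ov{I_m}\ne B_m$. Therefore
$K\ssq\partial W$. Moreover, $W\cap D\ssq\bigcup_mI_m$, so that
$\partial W\cap D=\emptyset$.

To deal with the sets $\partial I_m$, we use the linear algebra behind Dudley's
bound on Vapnik--Chervonenkis dimension \cite{Dudley}.

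\begin{lem}\label{l.linear}
Suppose the functions $f_1,f_2,\ldots\colon H\to\R$ span a finite-dimensional
space. Consider the set of $a\in\{0,1\}^\N$ for which there are points
$h_i\in H$ with $\lim_i\one_{\{f_j>0\}}(h_i)=a_j$ for all large $j$. This set is
meagre.
\end{lem}
\begin{proof}
There are disjoint finite sets $J_1,J_2,\ldots\ssq\N$ and relations
$\sum_{j\in J_k}c_jf_j=0$, each with a positive coefficient. At no point of $H$
is $f_j$ positive for exactly those $j\in J_k$ with $c_j>0$. So each $J_k$
carries a forbidden pattern, and a sequence $a$ as above displays only finitely
many of these. A generic sequence displays infinitely many.
\end{proof}

\begin{lem}\label{l.key}
Suppose $S\ssq D$ is infinite and shattered for the window $W$. Then there are
distinct $t_j\in S$ converging to some $q\in H$, and a residual set of sequences
$a\in\{0,1\}^\N$ with infinitely many ones, each of which admits points
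$d_i\in D$ converging to some $x\in H$ such that:
\begin{itemize}
\item[(i)] $a_j=\lim_i\one_W(t_jd_i)$ for all $j$;
\item[(ii)] $qx\in K$;
\item[(iii)] $t_jx\in\bigcup_m\ov{I_m}$ for all but at most one $j$ with
$a_j=1$.
\end{itemize}
\end{lem}
\begin{proof}
For $s,s_0\in S$, there is $d$ with $sd,s_0d\in W$. So $S\ssq WW^{-1}s_0$ is
relatively compact, and we can choose $(t_j)$. Let $a$ have infinitely many
ones, and choose $d_i$ with (i). Since some $a_j$ equals $1$, we may assume
$d_i\to x$. Then $t_jx\in W$ whenever $a_j=1$, and hence $qx\in W$.

If $qx\in\ov{I_m}\ssq B_m$, then $t_jx\in B_m$ for all large $j$. For these $j$
we have $a_j=\lim_i\one_{\{\psi_m>0\}}(t_jd_i)$. By Lemma~\ref{l.linear}, applied
to $f_j=\psi_m(t_j\,\cdot)$, this confines $a$ to a meagre set depending only on
$m$. Outside the union of these sets, (ii) holds.

Finally, suppose $a_j=a_{j'}=1$ with $j\ne j'$ and $t_jx,t_{j'}x\in K$. Then
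$t_jd_i\in B_{m_i}$ and $t_{j'}d_i\in B_{m_i'}$ for large $i$, where
$m_i,m_i'\to\infty$. This contradicts (W2) for $g=t_{j'}t_j^{-1}$.
\end{proof}

\subsection{Sets that are not ample}

\begin{lem}\label{l.null}
If $A\ssq H$ is not ample, there are compact null sets $Z_1,Z_2,\ldots$ with the
following property. Whenever $t_j\in A$ and $t_j\to q$, there is $n$ such that
$t_jq^{-1}\in Z_n$ for all large $j$.
\end{lem}
\begin{proof}
Fix a countable base of relatively compact open sets. We define decreasing
closed sets $P_\gamma$ by transfinite induction, starting with $P_0=\ov A$ and
taking intersections at limit ordinals. If $P_\gamma\ne\emptyset$, then
\eqref{e.ample} fails for $P_\gamma$. So there is a basic set $N_\gamma$ meeting
$P_\gamma$ for which the compact set
\[
 Z_\gamma=(\ov A\cap\ov{N_\gamma})(P_\gamma\cap\ov{N_\gamma})^{-1}
\]
is null. Put $P_{\gamma+1}=P_\gamma\setminus N_\gamma$. No basic set is used
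twice, so we reach the empty set at a countable ordinal. Every $q\in\ov A$ lies
in some $P_\gamma\cap N_\gamma$, and then $Z_\gamma$ has the required property.
\end{proof}

\begin{prop}\label{p.converse}
If $A\ssq D$ is not ample, there is a proper window $W$ with
$\Theta(\partial W)>0$ and $\partial W\cap D=\emptyset$ such that no set $gA$,
$g\in D$, contains an infinite shattered set.
\end{prop}
\begin{proof}
Take the sets of Lemma~\ref{l.null} together with their conjugates by elements
of $D$, and form finite unions. This gives compact null sets
$Z_1\ssq Z_2\ssq\ldots$ which have the property of that lemma for all the sets
$gA$ at once. Choose a compact set $K$ of positive measure that avoids the null
set $D\cup\bigcup_nZ_n^{-1}D$. The compact sets $C_m=Z_mK$ do not meet $D$, so
they have empty interior. Let $W$ be the window of Section~\ref{s.general} for
these $K$ and $C_m$.

Suppose $S\ssq gA$ is infinite and shattered, and take $t_j$, $q$, $a$ and $x$
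from Lemma~\ref{l.key}. There is $n$ such that
$t_jx=(t_jq^{-1})(qx)\in Z_nK$ for all large $j$. By (W3), these points avoid
$\ov{I_m}$ for all $m\ge n$. As they converge to $qx\in K$, they eventually avoid
$\ov{I_m}$ for $m<n$ as well. This contradicts Lemma~\ref{l.key}(iii).
\end{proof}

With Lemma~\ref{l.hull}(ii), this proves the remaining implication of
Theorem~\ref{t.model}.

\begin{proof}[Proof of Theorem~\ref{t.group}(b)]
Apply Proposition~\ref{p.converse} to $\tau(A)\ssq D=\tau(T)$. Let $X$ be the
closure of $\{(d,\omega^d)\mid d\in D\}$ in $H\times\Sigma_W$, with the action
$t(h,\omega)=(\tau(t)h,\omega(\,\cdot\,\tau(t)))$. Since $\one_W$ is continuous
at every point of $D$, the fibres over $D$ are singletons. So $X$ is an almost
one-to-one extension of $H$. Both values of $\omega(e)$ occur in every fibre
over $\partial W$, so the extension is irregular. By Lemma~\ref{l.rosenthal} and
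compactness of $H$, every sequence in $A$ has a subsequence that converges
pointwise on $X$. Hence $(X,T)$ is tame along $A$.
\end{proof}

\section{Primes and polynomial times}\label{s.primes}

Let $(a_n)$ be the sequence of primes or the sequence $(p(n))$, and let $A$ be
its range. We use the theorems of Vinogradov and Weyl (see \cite{IK}), which
state that
\begin{equation}\label{e.weyl}
 \lim_{N\to\infty}\frac1N\sum_{n=1}^Ne^{2\pi ia_n\theta}=0
 \qquad(\theta\in\R\setminus\Q).
\end{equation}

\subsection{Ampleness}
Let $\V\ssq\R$ be a countable $\Q$-vector space with $\V\cap\Q=\{0\}$, and let
$\widehat\V$ be its compact dual group. Put
$H=\prod_\ell\Z_\ell\times\widehat\V$, where $\ell$ runs over the primes, and
$\alpha=(1,\alpha_0)$ with $\alpha_0(v)=e^{2\pi iv}$. Rotation by $\alpha$ is
minimal, and its eigenvalues are the numbers $e^{2\pi i\theta}$ with
$\theta\in\Q+\V$. By a suitable choice of $\V$, they include any given countable
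subset of the unit circle.

By \eqref{e.weyl}, together with the prime number theorem in arithmetic
progressions or the periodicity of $p$ modulo each integer, the sequence
$(a_n\alpha)$ is equidistributed for a probability measure with support
\[
 Q=\prod_\ell Q_\ell\times\widehat\V,\qquad\text{where}\quad
 Q_\ell=\Z_\ell^\times\quad\text{or}\quad Q_\ell=p(\Z_\ell),
\]
respectively. In particular, $Q\ssq\ov{A\alpha}$.

\begin{lem}\label{l.tuples}
For every portion $Q'$ of $Q$ and every $k\ge2$, the set
\[
 \{(s_1+y,\ldots,s_k+y)\mid s_1,\ldots,s_k\in Q',\ y\in H\}
\]
has non-empty interior in $H^k$. Consequently, $A\alpha$ is ample in $H$.
\end{lem}
\begin{proof}
Every portion of $Q_\ell$ has interior in $\Z_\ell$. In the polynomial case, this
follows from the $\ell$-adic inverse function theorem, since $p'$ has finitely
many zeros. A basic portion of $Q$ restricts only finitely many of the factors
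$Q_\ell$. It therefore suffices to show that for all large $\ell$ and all
$z_1,\ldots,z_k\in\Z_\ell$, there is $y\in\Z_\ell$ with $z_i-y\in Q_\ell$ for all
$i$. For the primes, take $\ell>k$ and $y$ incongruent to all $z_i$ modulo
$\ell$.

Now let $p$ have degree $n$, and let $\ell$ divide neither $n$ nor the leading
coefficient. Homogenising the equations
\begin{equation}\label{e.curve}
 p(x_i)-p(x_1)=z_i-z_1\qquad(2\le i\le k)
\end{equation}
gives a subvariety of projective $k$-space over $\F_\ell$. At its rational point
$(1:\ldots:1:0)$, the Jacobian has rank $k-1$. So this point lies on a unique
geometric component, which is a curve defined over $\F_\ell$ of degree at most
$n^{k-1}$. By the Lang--Weil estimate \cite{LW}, this absolutely irreducible
curve has $\ell+O_{n,k}(\sqrt\ell)$ rational points. At most $n^{k-1}$ of them
lie at infinity, and at most $kn^k$ affine ones have $p'(x_i)=0$ for some $i$.
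For large $\ell$, we thus find a solution modulo $\ell$ with all
$p'(x_i)\ne0$. By Hensel's lemma, it lifts to a solution of \eqref{e.curve} in
$\Z_\ell^k$, and we take $y=z_1-p(x_1)$.

The case $k=2$ shows that $Q'-Q'$ has interior. So \eqref{e.ample} holds with
$P=Q$.
\end{proof}

\subsection{Lifting return times}
Let $\phi\colon X\to X$ be a minimal homeomorphism with MEF
$\beta\colon X\to Y$, where $Y$ is a group rotation. Fix an ergodic measure
$\mu$, and choose $\V$ so that all eigenvalues of $\mu$ are eigenvalues of
$(H,\alpha)$. Then there is a surjective continuous homomorphism
$\pi\colon H\to Y$ which is a factor map. Consider the system
\[
 R=\{(x,h)\in X\times H\mid\beta(x)=\pi(h)\}.
\]
The next fact is of a standard type; a closely related statement appears in
\cite[Section 2]{Liu}.

\begin{lem}\label{l.minimal}
The system $R$ is minimal.
\end{lem}
\begin{proof}
Let $M\ssq R$ be minimal. It projects onto both $X$ and $H$. The group
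$\ker\pi$ acts on $R$ by automorphisms, and each translate of $M$ equals $M$ or
is disjoint from it. So each section $M_x\ssq H$ is a coset of the stabiliser
$F_0$ of $M$. The map $x\mapsto M_x\in H/F_0$ has a closed graph, and is thus a
factor map onto an equicontinuous system. Hence $M_x$ depends only on
$\beta(x)$. Given $(x,h)\in R$, choose $x'$ with $(x',h)\in M$. Then
$\beta(x')=\beta(x)$, so that $h\in M_x$.
\end{proof}

Let $\lambda$ be an ergodic measure on $R$ that projects to $\mu$. It has full
support and projects to the Haar probability measure $\Theta$ on $H$. For open
sets $O,U\ssq X$, let $f_O\colon H\to[0,1]$ be the conditional expectation of
$\one_O$ given $H$, and put
\[
 \widetilde O=\pi^{-1}(\inte\beta(O)),\qquad
 \mathcal G(O,U)=\Big\{s\in Q\ \Big|\ \int_Hf_O(h)f_U(h+s)\,d\Theta(h)>0\Big\}.
\]
The set $\mathcal G(O,U)$ is open in $Q$. As $\lambda$ has full support,
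$\{f_O>0\}$ has positive measure in every portion of $\widetilde O$.

\begin{lem}\label{l.return}
If finitely many sets $\mathcal G(O_i,U_i)$ have a common point, there is
$a\in A$ with $O_i\cap\phi^{-a}U_i\ne\emptyset$ for all $i$.
\end{lem}
\begin{proof}
Write $\one_O=u+v$ in $L^2(\mu)$, where $u$ lies in the closed span of the
eigenfunctions and $v$ has continuous spectral measure. By ergodicity of
$\lambda$, each eigenfunction of $\mu$ is a multiple of a character of $H$,
whereas $v$ is orthogonal to all characters. Hence $u=f_O$, and
\[
 \mu(O\cap\phi^{-a}U)=\int_Hf_O(h)f_U(h+a\alpha)\,d\Theta(h)+\widehat\rho(a)
 \qquad(a\in\Z)
\]
for a complex measure $\rho$ on $\R/\Z$ without atoms. The set of
$(\theta,\theta')$ with $\theta-\theta'$ rational is null for
$|\rho|\times|\rho|$. So \eqref{e.weyl} and dominated convergence give
$\frac1N\sum_{n\le N}|\widehat\rho(a_n)|^2\to0$. On the other hand,
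$(a_n\alpha)$ visits each neighbourhood of a point of $Q$ with positive lower
density. The claim follows.
\end{proof}

The following lemma is in the spirit of the results on topological
characteristic factors for polynomial times in \cite{Qiu,GKLMRR}. We give a
direct proof that also covers the primes.

\begin{lem}\label{l.lift}
The closure of $\mathcal G(O,U)$ contains $Q\cap(\widetilde U-\widetilde O)$.
\end{lem}
\begin{proof}
Let $s_0\in Q$ and $h_0\in\widetilde O$ with $h_0+s_0\in\widetilde U$. Let
$\eps>0$ be so small that
\[
 V=B(h_0,3\eps)\ssq\widetilde O\qquad\text{and}\qquad
 C=\ov{B(h_0+s_0,5\eps)}\ssq\widetilde U.
\]
We show that $Q'=Q\cap B(s_0,\eps)$ meets $\mathcal G(O,U)$.

If $(x,h)\in R$ and $h\in C$, then the orbit of $(x,h)$ enters
$U\times B(h,\eps)$ by Lemma~\ref{l.minimal}. By compactness, there are
$m_1,\ldots,m_k\in\Z$, $k\ge2$, with $m_i\alpha\in B(0,\eps)$ such that
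$\sum_i\one_U(\phi^{m_i}x)\ge1$ on $R\cap(X\times C)$. Taking conditional
expectations, we get
\begin{equation}\label{e.cover}
 \sum_{i=1}^kf_U(h+m_i\alpha)\ge1\qquad\text{for almost every }h\in C.
\end{equation}

Let $E=V\cap\{f_O>0\}$ and
$\mathcal Z=\{(s_i-m_i\alpha+y)_{i\le k}\mid s_i\in Q',\ y\in H\}$. By
Lemma~\ref{l.tuples}, $\mathcal Z$ contains a set $z+B(0,\delta)^k$. The open set
$\bigcap_i(V+z_i)$ is non-empty, since it contains $h_0+s_0+y$ for the $y$ that
belongs to $z$. As $E$ has positive measure in every portion of $V$,
\[
 \int_{B(0,\delta)^k}\Theta\Big(\bigcap_i(E+z_i+w_i)\Big)\,d\Theta^k(w)
 =\int_H\prod_i\Theta\big(E\cap B(h-z_i,\delta)\big)\,d\Theta(h)>0.
\]
By translation invariance, there are hence $s_1,\ldots,s_k\in Q'$ such that
$\bigcap_i(E+s_i-m_i\alpha)$ has positive measure. This set lies in $C$. By
\eqref{e.cover}, there is $i$ such that $f_U(h+m_i\alpha)>0$ and
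$f_O(h+m_i\alpha-s_i)>0$ for a set of $h$ of positive measure. Thus
$s_i\in\mathcal G(O,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.primes}]
If $\beta$ is almost one-to-one, the statement follows from
Lemma~\ref{l.tuples} and Theorem~\ref{t.group}(a). Suppose it is not. We show
that $\phi$ is then not tame along $A$.

By minimality, no fibre is a singleton. So $Y$ is a countable union of sets
$\beta(C_0)\cap\beta(C_1)$ with disjoint compact $C_0,C_1\ssq X$. By Baire's
theorem, there are open sets $U_0,U_1\ssq X$ with disjoint closures such that
$Y_0=\inte\beta(U_0)\cap\inte\beta(U_1)$ is non-empty. Choose a non-empty open
set $Y_1\ssq Y$ and a portion $Q'$ of $Q$ with $Y_1+\pi(Q')\ssq Y_0$.

For every non-empty open $O\ssq\beta^{-1}(Y_1)$, we have
$\widetilde O\ne\emptyset$ and hence $Q'\ssq\widetilde U_c-\widetilde O$ for
$c=0,1$. By Lemma~\ref{l.lift}, the set $\mathcal G(O,U_c)\cap Q'$ is open and
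dense in $Q'$. Given finitely many such sets $O_i$, Lemma~\ref{l.return}
therefore provides $a\in A$ for which all the sets $O_i\cap\phi^{-a}U_c$ are
non-empty. We start with $\beta^{-1}(Y_1)$ and repeat this step with the sets
just obtained. The resulting times are distinct and form an independence set for
$(\ov{U_0},\ov{U_1})$.
\end{proof}

\begin{rem}
Theorem~\ref{t.primes} concerns pairs. For almost automorphic systems,
Theorem~\ref{t.group}(a) gives independence within $A$ for all tuples in almost
every fibre. We do not know whether this remains true for every minimal
homeomorphism, as it does for the set of times $\Z$ by \cite{LXZ}.
\end{rem}

\section{The boundary of a window with tame hull}\label{s.windows}

Throughout, $H=\R^d$. Given a proper window $W$, we write $U_0=\R^d\setminus W$
and $U_1=\inte W$. Lemma~\ref{l.tree} with $A=L^*$ and $\cP=\{P\}$, together with
Lemma~\ref{l.hull}(i), shows that the hull is not tame if there is a non-empty
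set $P\ssq\R^d$ with the following property:
\begin{itemize}
\item[($*$)] for any portions $V_1,\ldots,V_n$ of $P$, there is $s\in\R^d$ such
that each $V_i+s$ meets both $U_0$ and $U_1$.
\end{itemize}

\subsection{Lipschitz points}
\begin{proof}[Proof of Theorem~\ref{t.windows}(a)]
All cubes in this proof are open and parallel to the axes. Call $W$
\emph{increasing along $u$} in a cube $B$ if $x\in W\cap B$, $r>0$ and
$x+ru\in B$ imply $x+ru\in W$. Let $u\ne0$ and let $O$ be an open set meeting
$\partial W$. We claim that $W$ is increasing along $u$ or along $-u$ in some
cube $B\ssq O$ that meets $\partial W$.

Otherwise, since $W$ is proper, each such cube contains a segment in direction
$u$ from $U_1$ to $U_0$, and another from $U_0$ to $U_1$. Let $b_0$ be the last
point of $W$ on the first segment, and $b_1$ the last point outside $U_1$ on the
second. Then $b_c\in\partial W\cap B$, and $b_c+ru\in U_c$ for all small $r>0$.
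So $P=\partial W\cap O$ satisfies ($*$) with $s=ru$, contradicting tameness.

Apply the claim successively to the coordinate vectors. After reflections, we
obtain a cube $B\ssq O$ meeting $\partial W$ in which $W$ is increasing along all
of them. Let $C=(0,\infty)^d$. For each $z\in\partial W\cap B$, we then have
$(z+C)\cap B\ssq U_1$ and $(z-C)\cap B\ssq U_0$. By this uniform cone condition,
$W$ is a Lipschitz epigraph in the direction $(1,\ldots,1)$ near each such $z$.
\end{proof}

\subsection{An additive condition}

\begin{prop}\label{p.additive}
Let $K\ssq\R^d$ be non-empty and compact, with $K\cap\inte(K+K-K)=\emptyset$.
Then a translate of $K$ lies in the boundary of a proper window with tame hull.
\end{prop}
\begin{proof}
Since $K\ssq K+K-K$, the set $K$ is nowhere dense. The assumption is translation
invariant, so by Baire's theorem we may assume $K\cap D=\emptyset$. Apply
Lemma~\ref{l.balls} with
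\[
 C_m=(K+K-K)\cup\bigcup_{l<m}\big(\ov{B_l}+K-K\big).
\]
This is allowed: the compact sets $\ov{B_l}+K-K$ miss $K$, because $\ov{B_l}$
misses $K+K-K$. By (W3), each translate of $K$ meets at most one of the balls
$B_m$. In the construction of $W$, we take $\psi_m(h)=r_m^2-|h-y_m|^2$, where
$y_m$ is the centre of $B_m$ and $r_m>0$ is smaller than its radius and chosen so
that $\psi_m$ has no zero in $D$. Then $I_m=\{\psi_m>0\}$.

Suppose there is an infinite shattered set, and take $t_j\to q$ from
Lemma~\ref{l.key}. For each $j$, choose $m(j)$ such that $K+t_j-q$ meets no
$B_m$ with $m\ne m(j)$. Let $a$, $d_i$ and $x$ be as in that lemma, so that
$t_j+x\in K+t_j-q$. If $a_j=1$, then with at most one exception $j$ we have
$t_j+x\in B_{m(j)}$, and so $\psi_{m(j)}(t_j+d_i)>0$ for large $i$. If $a_j=0$,
then $\psi_{m(j)}(t_j+d_i)\le0$ for large $i$. The functions
$\psi_{m(j)}(t_j+\cdot)$ are quadratic polynomials that do not depend on $a$. By
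Lemma~\ref{l.linear}, the residual set of Lemma~\ref{l.key} is meagre, which is
absurd. Now Lemma~\ref{l.hull}(iii) shows that the hull is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.windows}(b)]
One direction is Proposition~\ref{p.additive}. For the other, note that
translates of $K$ are sets of the same form. So suppose that $K\ssq\partial W$
and that $K$ meets $\inte(K+K-K)$. We verify ($*$) for $P=K$.

Let $E_m=E+ME+\ldots+M^{m-1}E$, so that $K=E_m+M^mK$. For large $m$, each portion
$V_i$ contains a set $v_i+M^mK$ with $v_i\in E_m$. It suffices to show that each
of the open sets $U_c-V_i$ meets every portion of $M^m(K-K)$, since their
intersection is then non-empty. Such a portion contains $M^m(a-b+M^l(K-K))$ for
some $l$ and some $a,b\in E_l$, and $V_i$ contains $v_i+M^m(b+M^lK)$. The sum of
these two sets is
\[
 v_i+M^m\big(a+M^l(K+K-K)\big).
\]
Its interior meets $v_i+M^m(a+M^lK)\ssq K\ssq\ov{U_c}$, and therefore meets
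$U_c$.
\end{proof}

For $M=\lambda$ and $E=\{0,1\}$, the set $K+K-K$ has the digits $-1,0,1,2$. It is
null for $\lambda<1/4$, and an interval with $0\in K$ in its interior for
$\lambda\ge1/4$. This gives the example in the introduction.

\begin{proof}[Proof of Theorem~\ref{t.windows}(c)]
Choose an infinite set $J\ssq\N$ so sparse that $j(n)=\#(J\cap[1,n])$ satisfies
$10^{j(n)}\le g(r)/r^d$ for all large $n$ and all $0<r\le10^{-n}$. Let $C$ be the
set of sums $\sum_{n\ge1}x_n10^{-n}$ with $x_n\in\{0,\ldots,9\}$ and $x_n=0$ for
$n\in J$. For $n\in J$, we have $10^{n-1}(C+C-C)\ssq[-1/10,2/10]+\Z$. So $C+C-C$
contains no interval, and Proposition~\ref{p.additive} applies to
$K=C\times[0,1]^{d-1}$.

Choosing all free digits independently and uniformly defines a probability
measure on $K$. It gives mass at most $10^{j(n)-nd}$ to each decimal cube of side
$10^{-n}$. A set of small diameter $r\in(10^{-n-1},10^{-n}]$ meets at most $3^d$
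such cubes, and so has mass at most $30^dg(r)$. By the mass distribution
principle, $K$ has positive Hausdorff $g$-measure.
\end{proof}

\end{document}
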